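\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp constants in concentration inequalities\\ for empirical processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce concentration inequalities for the supremum $Z$ of an empirical
process to inequalities for a convex function of one observation, which we
prove by explicit couplings. As an application we show that Panchenko's
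self-normalized inequality holds for both tails with $\sqrt{2Vt}$ in place of
$2\sqrt{Vt}$, and that the constant $\sqrt2$ is optimal. For bounded classes we
prove Bennett's inequality, with variance factor $\sigma^2+2\e Z$ and no loss
in the constants, for both tails and for observations that need not be
identically distributed. This extends Bousquet's inequality and improves both
inequalities of Klein and Rio. We also prove an inequality of
Vapnik--Chervonenkis type in which each function is normalized by its own
one-sided variance.
\end{abstract}

\section{Introduction and main results.}

Let $x=(x_1,\ldots,x_n)$ have independent coordinates with laws
$\mu_1,\ldots,\mu_n$ on a measurable space $\Omega$, and let $y$ be an
independent copy of $x$. We write $\e_y$ for the expectation in $y$ alone.
Given a countable class $\F$ of $n$-tuples $f=(f_1,\ldots,f_n)$ of real
functions with $f_i\in L^2(\mu_i)$, put
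$$
S_f=\sum_{i=1}^n f_i(x_i),\qquad Z=\sup_{f\in\F}S_f,
$$
and assume that $\e Z<\infty$. The i.i.d.\ case is the one where neither
$\mu_i$ nor $f_i$ depends on $i$. We will measure the deviations of $Z$ by
\begin{equation}
V=\e_y\sup_{f\in\F}W_f,\qquad\text{where}\quad
W_f=\sum_{i=1}^n(f_i(x_i)-f_i(y_i))^2 .
\label{V}
\end{equation}
(Without square integrability $V$ would be identically infinite.)
In the i.i.d.\ case, Theorem 1 of Panchenko (2003) gives, for either sign and
all $\alpha,t>0$,
\begin{equation}
\p\Bigl(\pm(Z-\e Z)>2\sqrt{Vt}\Bigr)\leq
2^{\alpha+1}\exp\Bigl\{1-\frac{\alpha}{\alpha+1}t\Bigr\}.
\label{Pan}
\end{equation}
Its proof compares $Z(x)$ with $Z(y)$, which doubles the variance. The point
of this paper is that this loss can be avoided by treating one coordinate at a
time, provided that the maximum is replaced by a general convex function of
the same type.

Our first application (Theorem \ref{T1}) is the inequality
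$$
\p\Bigl(|Z-\e Z|>\sqrt{2Vt}\Bigr)\leq(1+t)e^{1-t},
$$
in which $\sqrt2$ cannot be decreased. The second (Theorem \ref{T2}) concerns
Talagrand's inequality. For centered functions with values in $[-1,1]$ and
$v=\sup_f\Var S_f+2\e Z$, we prove that
$$
\log\e e^{\lambda(Z-\e Z)}\leq v\,(e^{|\lambda|}-1-|\lambda|)
\qquad\text{for all }\lambda\in\Reals.
$$
To our knowledge, this was known only for $\lambda\geq0$ in the i.i.d.\ case
(Bousquet (2002)). The third (Theorem \ref{T3}) replaces $V$ in the upper tail
by a smaller variance that depends on the function.

We begin with the reduction to one coordinate. Inequalities, squares and
positive parts of vectors are taken coordinatewise, and a number is identified
with a constant vector. Let $\C$ be the set of convex, coordinatewise
nondecreasing functions $\Psi:\Reals^m\to\Reals$ such that
$\Psi(u+c)=\Psi(u)+c$ for $c\in\Reals$. These functions are $1$-Lipschitz for
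the supremum norm, and the maximum of the coordinates is one of them.

\begin{lemma}\label{Ltens}
Let $\tau\in\{-1,1\}$, and let $A_i=A_i(x_i,y_i)$ and $B_i=B_i(y_i)$ be
integrable random vectors in $\Reals^m$. If
$$
\e\exp\bigl(\tau\,\e_y\Psi(A_i)\bigr)\leq\exp\bigl(\tau\,\e\Psi(B_i)\bigr)
$$
for all $i\leq n$ and all $\Psi\in\C$, then the same inequality holds with
$\sum_iA_i$ and $\sum_iB_i$ in place of $A_i$ and $B_i$.
\end{lemma}
{\bf Proof.}
Let $H_j=\e_y\Psi(\sum_{i\leq j}A_i+\sum_{i>j}B_i)$, a function of
$x_1,\ldots,x_j$. For almost all fixed $x_1,\ldots,x_{j-1}$ the function
$$
\Psi_j(u)=\e_y\Psi\Bigl(u+\sum_{i<j}A_i+\sum_{i>j}B_i\Bigr)
$$
belongs to $\C$. By independence, $H_j=\e_y\Psi_j(A_j)$ and
$H_{j-1}=\e_y\Psi_j(B_j)$. Hence $\e_{x_j}e^{\tau H_j}\leq e^{\tau H_{j-1}}$,
and by induction $\e e^{\tau H_n}\leq e^{\tau H_0}$.
\qed

This induction is in the spirit of the convex property $(\tau)$ of Maurey
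(1991). We will check its hypothesis by the coupling method of Marton (1996)
and Samson (2007), for which we recall two standard facts about entropy.
For a positive random variable $q$ with $q$ and $1/q$ bounded, let
$\Ent(q)=\e\, q\log(q/\e q)$. We call such a $q$ a {\it density} if $\e q=1$.
For every integrable $g$,
\begin{equation}
\e qg\leq\Ent(q)+\e q\,\log\e e^g,
\label{ent}
\end{equation}
and
\begin{equation}
\log\e e^g=\sup\{\e qg-\Ent(q):q\text{ is a density}\}.
\label{dual}
\end{equation}
If $g$ is bounded, the supremum is attained at $q=e^g/\e e^g$.
In the next two lemmas a prime denotes evaluation on an independent copy of
the probability space, and $\e'$ is the expectation on that copy.

\begin{lemma}\label{Lent}
Every density $q$ satisfies
$\displaystyle\ \e\frac{(q-q')_+^2}{2q}\leq\Ent(q).$
\end{lemma}
{\bf Proof.}
For $\inf q\leq z\leq\sup q$, let $L(z)$ and $H(z)$ be the left and right hand
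sides with $q$ replaced by $q_z=\max(q,z)$. Both are Lipschitz in $z$ and
vanish at $z=\sup q$. If $z$ is not an atom of the law of $q$, then
$$
-\frac{dL}{dz}=\p(q<z)\,\e\Bigl(1-\frac{z}{q_z}\Bigr),\qquad
-\frac{dH}{dz}=\p(q<z)\log\frac{\e q_z}{z}.
$$
By Jensen's inequality, $\e(1-z/q_z)\leq1-z/\e q_z\leq\log(\e q_z/z)$.
It remains to integrate in $z$.
\qed

\begin{lemma}\label{Lmain}
If $\xi$ is a square integrable random vector in $\Reals^m$ and $\Psi\in\C$,
then
\begin{align}
\e\exp\Psi\Bigl(\xi-\frac12\e'(\xi-\xi')_+^2\Bigr)&\leq\exp\e\Psi(\xi),
\label{oneup}\\
\e\exp\Bigl\{-\e'\Psi\Bigl(\xi+\frac12(\xi-\xi')^2\Bigr)\Bigr\}
&\leq\exp\{-\e\Psi(\xi)\}.
\label{onelow}
\end{align}
\end{lemma}
{\bf Proof.}
Fix a density $q$ and put $u=\xi-\xi'$ and $\theta=(1-q'/q)_+\in[0,1]$.
Lemma \ref{Lent} says that $\e q\theta^2/2\leq\Ent(q)$.

Since $u_+^2/2\geq\theta u-\theta^2/2$, the properties of $\Psi$ give
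$$
\Psi\Bigl(\xi-\frac12\e'u_+^2\Bigr)
\leq\e'\Psi\Bigl(\xi-\theta u+\frac{\theta^2}{2}\Bigr)
\leq\Psi(\xi)+\e'\theta\bigl(\Psi(\xi')-\Psi(\xi)\bigr)+\frac12\e'\theta^2 .
$$
We have $q\theta=(q-q')_+$, so by symmetry
$$
\e q\theta\bigl(\Psi(\xi')-\Psi(\xi)\bigr)
=\frac12\e(q-q')\bigl(\Psi(\xi')-\Psi(\xi)\bigr)=\e\Psi(\xi)-\e q\Psi(\xi).
$$
Therefore $\e q\Psi(\xi-\e'u_+^2/2)\leq\e\Psi(\xi)+\Ent(q)$, and (\ref{dual})
gives (\ref{oneup}).

For (\ref{onelow}) we use that $u^2$ does not change when the two copies are
exchanged. Let $T=\Psi(\xi+u^2/2)$ and $\bar T=\Psi(\xi'+u^2/2)$. On the event
$\{q\geq q'\}$,
\begin{align*}
qT+q'\bar T&=q'T+q\bigl(\theta T+(1-\theta)\bar T\bigr)\\
&\geq q'\Psi(\xi)+q\Psi\Bigl(\xi'+\theta u+\frac{u^2}{2}\Bigr)
\geq q'\Psi(\xi)+q\Psi(\xi')-\frac{q\theta^2}{2}.
\end{align*}
The symmetric bound holds on $\{q'\geq q\}$. Thus, everywhere,
$$
qT+q'\bar T\geq q'\Psi(\xi)+q\Psi(\xi')
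-\frac{(q-q')_+^2}{2q}-\frac{(q'-q)_+^2}{2q'}.
$$
Taking expectations and dividing by $2$, we get
$\e qT\geq\e\Psi(\xi)-\Ent(q)$. Now apply (\ref{dual}) to $g=-\e'T$.
\qed

To state the consequence for empirical processes, define the one-sided variance
\begin{equation}
V_f=\sum_{i=1}^n\e_y(f_i(x_i)-f_i(y_i))_+^2 .
\label{Vf}
\end{equation}
Note that $V_f\leq V$ for every $f\in\F$.

\begin{corollary}\label{C1}
We have
\begin{align}
\e\exp\sup_{f\in\F}\Bigl(S_f-\frac12V_f\Bigr)&\leq e^{\e Z},\label{up}\\
\e\exp\Bigl\{-\e_y\sup_{f\in\F}\Bigl(S_f+\frac12W_f\Bigr)\Bigr\}
&\leq e^{-\e Z}.\label{low}
\end{align}
\end{corollary}
{\bf Proof.}
For finite $\F$, apply Lemma \ref{Lmain} to each vector
$(f_i(x_i))_{f\in\F}$, and then Lemma \ref{Ltens} with $\Psi=\max$. For
countable $\F$, pass to the limit along increasing finite subclasses, using
monotone convergence. In (\ref{low}) the left hand side can only decrease as
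the class grows.
\qed

{\bf Remark.} Inequality (\ref{up}) and the entropy estimate behind it are in
essence contained in the transport inequalities of Samson (2007); see also
Section 6 of Gozlan et al.\ (2017). We claim no novelty for them. The Gaussian
analogue of (\ref{up}) is the bound on the Wills functional in Vitale (1996).
The new part of Corollary \ref{C1} is (\ref{low}).

\section{Sharp forms of Talagrand's concentration inequality.}

We will use the functions
$$
\phi(u)=e^u-1-u,\qquad h(u)=(1+u)\log(1+u)-u.
$$
The quantity $\rho(x,y)=\sup_fW_f^{1/2}$ satisfies the triangle inequality. If
$y'$ is one more independent copy of $x$, then for every $x$
\begin{equation}
\e V=\e\rho(y,y')^2\leq2\e_y\rho(x,y)^2+2\e_{y'}\rho(x,y')^2=4V(x).
\label{quarter}
\end{equation}
In particular, either $\e V<\infty$ or $V$ is identically infinite, and only
the first case is of interest.

\begin{theorem}\label{T1}
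Let $V$ be given by (\ref{V}), with $\e V<\infty$. Then for all
$\lambda\in\Reals$
\begin{equation}
\e\exp\Bigl\{\lambda(Z-\e Z)-\frac{\lambda^2}{2}V\Bigr\}\leq1,
\label{canon}
\end{equation}
and for all $t\geq0$
\begin{equation}
\p\Bigl(|Z-\e Z|>\sqrt{2Vt}\Bigr)\leq(1+t)e^{1-t}.
\label{self}
\end{equation}
\end{theorem}

{\bf Remark.} At the level $2\sqrt{Vt}$, (\ref{self}) bounds the two tails
together by $(1+2t)e^{1-2t}$. This is less than $2e^{1-t}$, and hence less than
the right hand side of (\ref{Pan}), for all $t$ and $\alpha$.

\medskip
{\bf Proof.}
Apply Corollary \ref{C1} to the class $|\lambda|\F$. For $\lambda>0$,
(\ref{canon}) follows from (\ref{up}) and $V_f\leq V$. For $\lambda<0$ it
follows from (\ref{low}), because
$$
\e_y\sup_{f\in\F}\Bigl(|\lambda|S_f+\frac{\lambda^2}{2}W_f\Bigr)
\leq|\lambda|Z+\frac{\lambda^2}{2}V .
$$

To deduce (\ref{self}) we integrate in $\lambda$, as in the method of mixtures
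of de la Pe\~na et al.\ (2004). If $\e V=0$, then (\ref{canon}) forces $Z=\e Z$
almost surely. Otherwise we rescale so that $\e V=2$, and then $V\geq1/2$ by
(\ref{quarter}). The right hand side of (\ref{self}) exceeds $1$ for
$t\leq2.1$, so let $t\geq2.1$ and $s=\sqrt{2t}>2$.

Let $\Delta$ be either $Z-\e Z$ or $\e Z-Z$, and put
$U_\lambda=\lambda\Delta-\lambda^2V/2$. By (\ref{canon}),
$\e\phi(U_\lambda)\leq-\e U_\lambda=\lambda^2$. Since
$\phi(u_+)\leq\min(e^u,\phi(u))$, we get
$\e\phi((U_\lambda)_+)\leq\min(1,\lambda^2)$. Consequently, with
$\Lambda=\sqrt2(s+1)$, the random variable
$$
J=\int_0^\Lambda\phi((U_\lambda)_+)\frac{d\lambda}{\lambda}
\qquad\text{satisfies}\qquad\e J\leq\frac12+\log\Lambda .
$$
Suppose that $\Delta\geq s\sqrt V$. For $|w|\leq1$ the point
$\lambda=(s+w)/\sqrt V$ lies in $(0,\Lambda]$, and at this point
$U_\lambda\geq t-w^2/2>0$. Hence
$$
J\geq\int_0^1\phi\Bigl(t-\frac{w^2}{2}\Bigr)
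\Bigl(\frac1{s+w}+\frac1{s-w}\Bigr)dw\geq\frac2s\,\phi\Bigl(t-\frac16\Bigr),
$$
by Jensen's inequality. Markov's inequality, applied for both choices of
$\Delta$, gives
\begin{equation}
\p\Bigl(|Z-\e Z|\geq s\sqrt V\Bigr)\leq
\frac{s\,(1/2+\log\Lambda)}{\phi(t-1/6)} .
\label{precise}
\end{equation}
The function $e^{1-t}\phi(t-1/6)=e^{5/6}-(t+5/6)e^{1-t}$ is increasing for
$t\geq2.1$ and exceeds $1.3$ at $t=2.1$. From $\log(s+1)\leq\log3+(s-2)/3$ we
get $1/2+\log\Lambda\leq1.28+s/3$. Finally,
$$
s(1.28+s/3)\leq1.3(1+s^2/2)=1.3(1+t),
$$
since $\frac{19}{60}s^2-1.28s+1.3$ has negative discriminant. This proves
(\ref{self}).
\qed

We next show that the constant cannot be improved. Let $\gamma$ denote a
standard normal random variable.

\begin{proposition}\label{P1}
There is a sequence of i.i.d.\ examples, with finite classes of indicator
functions, such that for either sign and every $s>0$
$$
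\liminf_{n\to\infty}\p\Bigl(\pm(Z-\e Z)>s\sqrt V\Bigr)\geq\p(\gamma>s).
$$
\end{proposition}
{\bf Proof.}
Let $\Omega=\{0,1,\ldots,n^4\}$. Give the point $0$ mass $1-n^{-1/2}$ and
spread the remaining mass uniformly over the other points. Put $\nu=\sqrt n$
and $k=\lceil\nu+\nu^{2/3}\rceil$, and let $\F$ consist of the indicators of
the subsets of $\Omega\setminus\{0\}$ with at most $k$ elements. The number $N$
of nonzero $x_i$ is binomial with mean $\nu$.

Let $D$ be the event that two of the $2n$ coordinates of $(x,y)$ take the same
nonzero value, so that $\p(D)\leq2n^{-2}$. Outside $D$ we have $Z=\min(N,k)$ and
$\sup_fW_f\leq k$. Both $Z$ and $\sup_fW_f$ always lie in $[0,n]$. Thus
$V\leq k+n\p(D\,|\,x)$, and $V\leq k+1$ with probability tending to one.
Moreover, $\e(N-k)_+\leq\Var N/(k-\nu)\leq\nu^{1/3}$, whence
$\e Z=\nu+o(\sqrt\nu)$. By the central limit theorem for $N$,
$(Z-\e Z)/\sqrt\nu$ converges in law to $\gamma$. Since $k/\nu\to1$, the claim
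follows.
\qed

It follows that for $\kappa<\sqrt2$ neither tail admits a universal bound
$e^{-t+o(t)}$ at the level $\kappa\sqrt{Vt}$. We have not determined the best
factor in front of $e^{-t}$. By (\ref{precise}) it is $O(\sqrt t\log t)$ for
large $t$, and we do not know whether it is bounded.

Kuzborskij and Szepesv\'ari (2019) proved an inequality of the form
(\ref{canon}) for general functionals, with $V$ replaced by
$\sum_j\e[(Z-Z^{(j)})^2\,|\,x_1,\ldots,x_j]$, where $Z^{(j)}$ is obtained by
replacing $x_j$ with $y_j$. This quantity is not dominated by $V$: its mean is
at least $2\Var Z$, while in the example above $\Var Z\geq(1-o(1))\e V$. The
inequalities for unbounded classes of Adamczak (2008) and Marchina (2021) are
of a different kind. They have deterministic variance factors and additional
terms that depend on the envelope of the class.

We now turn to bounded classes. If $V$ is controlled separately, no factor in
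front of $e^{-t}$ is needed: for $u>0$, (\ref{canon}) with
$\lambda=\pm\sqrt{2t/u}$ gives
$$
\p\Bigl(|Z-\e Z|\geq\sqrt{2ut}\Bigr)\leq2e^{-t}+\p(V>u).
$$
Hence Corollary 2 of Panchenko (2003) holds with the leading constant $\sqrt2$
in place of $2$ and with right hand side $3e^{-t}$.

To obtain bounds in terms of the maximal variance, we return to Lemma
\ref{Ltens} with different couplings. Recall Bennett's bound: if $k\leq1$ is a
centered random variable and $\lambda>0$, then
$\log\e e^{\lambda k}\leq\phi(\lambda)\e k^2$, because $\phi(u)/u^2$ is
increasing. Together with (\ref{ent}), it gives
\begin{equation}
\lambda\e qk\leq\Ent(q)+\phi(\lambda)\,\e q\,\e k^2 .
\label{ben}
\end{equation}

\begin{lemma}\label{Lben}
Let $\xi$ be a centered square integrable random vector in $\Reals^m$, and let
$w=\e\xi^2\in\Reals^m$. Let $\Psi\in\C$, $\lambda>0$ and $\phi=\phi(\lambda)$.
If $\xi\leq1$, then
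\begin{equation}
\e\exp\Psi(\lambda\xi-\phi w)\leq\exp\e\Psi\bigl((\lambda+2\phi)\xi\bigr).
\label{bup}
\end{equation}
If $-1\leq\xi\leq1$ and $2\phi<\lambda$, then
\begin{equation}
\e\exp\{-\Psi(\lambda\xi+\phi w)\}\leq
\exp\bigl\{-\e\Psi\bigl((\lambda-2\phi)\xi\bigr)\bigr\}.
\label{blow}
\end{equation}
\end{lemma}
{\bf Proof.}
Let $\mu$ be the underlying probability measure, and let $c=2\phi/\lambda$.

{\it Proof of (\ref{bup}).} Fix a density $q$. The continuous function
$b\mapsto\e\min(c,q-b)$ is positive at $0$ and nonpositive at $1$, so it
vanishes at some $b\in(0,1]$. Put
$$
k=\min\Bigl(1,\frac{q-b}{c}\Bigr),\qquad\eta=(q-b-c)_+,\qquad
\beta=\frac{\eta}{q}\in[0,1].
$$
Then $\e k=0$, $q=b+ck+\eta$ and $\eta k=\eta$. It follows that
\begin{equation}
\e\eta=1-b\qquad\text{and}\qquad\e\eta=\e qk-c\,\e k^2 .
\label{eta}
\end{equation}
For each point $\omega$ define the probability measure
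$$
\pi_\omega=\frac{1}{1+c}\Bigl[(1-\beta(\omega))\,\delta_\omega
+\bigl(c(1-k)+\beta(\omega)\bigr)\mu\Bigr],
$$
where $g\mu$ denotes the measure with derivative $g$ with respect to $\mu$. Its
average against $q\mu$ is
\begin{equation}
\int\pi_\omega\,q(\omega)\,d\mu(\omega)
=\frac{q-\eta+c(1-k)+\e\eta}{1+c}\,\mu=\mu .
\label{mix}
\end{equation}
Using $\e\xi=0$, $\xi\leq1$ and $2k\xi\leq k^2+\xi^2$, we find
\begin{align*}
\int(\lambda+2\phi)\xi\,d\pi_\omega
&=\lambda(1-\beta(\omega))\xi(\omega)-2\phi\,\e k\xi\\
&\geq\lambda\xi(\omega)-\phi w-\lambda\beta(\omega)-\phi\,\e k^2 .
\end{align*}
The last two terms are scalars. Since $\Psi\in\C$, this gives
$$
\Psi(\lambda\xi(\omega)-\phi w)\leq
\int\Psi\bigl((\lambda+2\phi)\xi\bigr)d\pi_\omega
+\lambda\beta(\omega)+\phi\,\e k^2 .
$$
Integrate against $q\mu$ and use (\ref{mix}), (\ref{eta}) and (\ref{ben}) to get
\begin{align*}
\e q\Psi(\lambda\xi-\phi w)-\e\Psi\bigl((\lambda+2\phi)\xi\bigr)
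&\leq\lambda\e\eta+\phi\,\e k^2\\
&=\lambda\e qk-\phi\,\e k^2\leq\Ent(q).
\end{align*}
Now (\ref{dual}) gives (\ref{bup}).

{\it Proof of (\ref{blow}).} Here $\lambda(1+\lambda/3)\leq c<1$. Let $q$ be the
density proportional to $\exp\{-\Psi(\lambda\xi+\phi w)\}$. It attains the
supremum in (\ref{dual}), so we have to show that
\begin{equation}
\e q\Psi(\lambda\xi+\phi w)+\Ent(q)\geq\e\Psi\bigl((\lambda-2\phi)\xi\bigr).
\label{goal}
\end{equation}
Since $\Psi$ is $1$-Lipschitz, $\sup q\leq R\inf q$ with $R=e^{2\lambda}$. In
particular, $q\geq1/R$. Choose $d>0$ with $\e(q-d)_+=c$, and now put
$$
\beta=(d-q)_+,\qquad\eps=\e\beta,\qquad\tilde q=\max(q,d)=q+\beta .
$$
Then $d=1-c+\eps$ and $\e\tilde q=1+\eps$. We first check that
\begin{equation}
\eps\leq\frac{\lambda}{4R}.
\label{small}
\end{equation}
We may assume that $\eps>0$, so that $p=\mu(q>d)\in(0,1)$. The averages of $q$
over $\{q>d\}$ and over its complement are $d+c/p$ and $d-\eps/(1-p)$, and the
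first is at most $R$ times the second. By the Cauchy--Schwarz inequality,
$$
(R-1)d\geq\frac cp+\frac{R\eps}{1-p}\geq c+R\eps+2\sqrt{Rc\eps}.
$$
Substituting $d=1-c+\eps$, and using $c\geq\lambda$ and
$R\leq(1+\lambda)/(1-\lambda)$, we obtain
$$
2\sqrt{R\lambda\eps}\leq\eps+2\sqrt{Rc\eps}\leq R(1-c)-1\leq\lambda,
$$
which is (\ref{small}).

We have $d>\eps$, and $q\geq1/R>\eps$ by (\ref{small}). Hence
$1-c-\beta=\min(q,d)-\eps>0$, and
$$
\pi_\omega=(1-c-\beta(\omega))\,\delta_\omega
+\bigl((q-d)_++\beta(\omega)\bigr)\mu
$$
is a probability measure. Its average against $\mu$ is
$$
\int\pi_\omega\,d\mu(\omega)=\bigl(1-c-\beta+(q-d)_++\eps\bigr)\mu=q\mu .
$$
Since $\e\xi=0$, we have $\e(q-d)_+\xi=\e\tilde q\xi$. Applying (\ref{ben}) to
$\tilde q$ and to each coordinate of $-\xi$, and using $w\leq1$, we get
$-\lambda\e\tilde q\xi\leq\Ent(\tilde q)+\phi w+\phi\eps$. Therefore
\begin{align*}
\int(\lambda\xi+\phi w)\,d\pi_\omega
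&=\lambda(1-c-\beta(\omega))\xi(\omega)+\lambda\e\tilde q\xi+\phi w\\
&\geq(\lambda-2\phi)\xi(\omega)-\lambda\beta(\omega)-\phi\eps-\Ent(\tilde q).
\end{align*}
Apply $\Psi$, use Jensen's inequality, and integrate against $\mu$. This gives
\begin{equation}
\e q\Psi(\lambda\xi+\phi w)\geq\e\Psi\bigl((\lambda-2\phi)\xi\bigr)
-(\lambda+\phi)\eps-\Ent(\tilde q).
\label{almost}
\end{equation}

It remains to compare the two entropies. Since $\eps\leq\lambda/4$ and
$c\geq\lambda(1+\lambda/3)$, we have $d/(1+\eps)=1-c/(1+\eps)\leq1-\lambda$.
Use (\ref{ent}) with $g=\log(\tilde q/(1+\eps))$, and note that $\tilde q=d$
wherever $\beta>0$:
$$
\Ent(q)\geq\e(\tilde q-\beta)g=\Ent(\tilde q)-\eps\log\frac{d}{1+\eps}
\geq\Ent(\tilde q)-\eps\log(1-\lambda).
$$
Comparing power series, we see that
$-\log(1-\lambda)\geq e^\lambda-1=\lambda+\phi$. Thus (\ref{almost}) implies
(\ref{goal}).
\qed

\begin{theorem}\label{T2}
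Assume that $\e f_i(x_i)=0$ and $-1\leq f_i\leq1$ for all $f\in\F$ and
$i\leq n$. Let $\sigma^2=\sup_f\Var S_f$ and $v=\sigma^2+2\e Z$. Then, for
either sign and all $\lambda>0$,
\begin{equation}
\log\e e^{\pm\lambda(Z-\e Z)}\leq v\,(e^\lambda-1-\lambda).
\label{laplace}
\end{equation}
Consequently, if $v>0$, then for all $r\geq0$
\begin{equation}
\p\bigl(\pm(Z-\e Z)\geq r\bigr)\leq\exp\Bigl\{-v\,h\Bigl(\frac rv\Bigr)\Bigr\}
\leq\exp\Bigl\{-\frac{r^2}{2v+2r/3}\Bigr\}.
\label{bennett}
\end{equation}
For the plus sign, the condition $f_i\geq-1$ can be replaced by
$\sigma^2<\infty$.
\end{theorem}

{\bf Remark.} For neither sign and for no $\lambda$ can $e^\lambda-1-\lambda$
be replaced by a smaller number. Indeed, (\ref{laplace}) becomes an equality as
$n\to\infty$ when $\F$ consists of the single function $\pm(I_B-1/n)$, where
$B$ has probability $1/n$.

\medskip
{\bf Proof.}
As in Corollary \ref{C1}, we may assume that $\F$ is finite. Write
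$\phi=\phi(\lambda)$. By (\ref{bup}) and Lemma \ref{Ltens},
$$
\e e^{\lambda Z-\phi\sigma^2}\leq\e\exp\max_f(\lambda S_f-\phi\Var S_f)
\leq e^{(\lambda+2\phi)\e Z},
$$
which is (\ref{laplace}) with the plus sign. If $2\phi<\lambda$, then
(\ref{blow}) and Lemma \ref{Ltens} give
$$
\e e^{-\lambda Z-\phi\sigma^2}\leq
\e\exp\Bigl\{-\max_f(\lambda S_f+\phi\Var S_f)\Bigr\}
\leq e^{-(\lambda-2\phi)\e Z},
$$
which is (\ref{laplace}) with the minus sign. If $2\phi\geq\lambda$, take any
$f\in\F$. By Bennett's bound and $\e Z\geq0$,
$$
\e e^{-\lambda Z-\phi\sigma^2}\leq\e e^{-\lambda S_f-\phi\sigma^2}\leq1
\leq e^{-(\lambda-2\phi)\e Z}.
$$
Finally, (\ref{bennett}) follows from Markov's inequality with
$\lambda=\log(1+r/v)$ and from $h(u)\geq u^2/(2+2u/3)$.
\qed

Let us compare this with earlier results. Inequalities of this type originate
with Talagrand (1996), and explicit constants were given by Massart (2000). The
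variance factor $v$ appears in Rio (2002), and Bousquet (2002) proved
(\ref{laplace}) for the upper tail in the i.i.d.\ case. For the remaining
cases, including the lower tail for i.i.d.\ observations, the best bounds in
terms of $v$ that we know of are Theorems 1.1 and 1.2 of Klein and Rio (2005).
In place of the right hand side of (\ref{laplace}) they have
$$
\frac{v\lambda}{2}\Bigl(\exp\Bigl\{\frac{e^{2\lambda}-1}{2}\Bigr\}-1\Bigr)
\qquad\text{and}\qquad\frac v9\,(e^{3\lambda}-1-3\lambda)
$$
for the upper and the lower tail respectively. These lead to the denominators
$2v+3r$ and $2v+2r$ in (\ref{bennett}). Two ideas in our proof are taken from
their treatment of the lower tail: compensating each $S_f$ separately, and
using a single function for large $\lambda$, which they attribute to Klein
(2002).

\section{Inequalities of Vapnik--Chervonenkis type.}

In this section the bound on $S_f$ is allowed to depend on $f$, through a
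deterministic penalty $\Phi(f)$ and through the variance $V_f$ defined in
(\ref{Vf}). There is no analogue of (\ref{quarter}) that is uniform over the
class, because different functions may have variances of very different
orders. Nevertheless, the next bound does not depend on the range of these
variances.

\begin{theorem}\label{T3}
Let $\Phi:\F\to\Reals$. In place of $\e Z<\infty$, assume that
$M=\e\sup_f(S_f-\Phi(f))<\infty$. Then for all $t>0$
$$
\p\Bigl(\exists f\in\F:\ S_f>\Phi(f)+M+\sqrt{2V_ft}\Bigr)
\leq(4+2\sqrt t)\,e^{-t}.
$$
\end{theorem}
{\bf Proof.}
Subtracting $\Phi(f)+M$ from $f_1$ does not change $V_f$, so we may assume that
$\Phi=0$ and $\e Z=0$. Let $s=\sqrt{2t}$ and $a=\e Z_+=\e Z_-$, where
$Z_-=(-Z)_+$. If $a=0$, then $Z=0$ almost surely and there is nothing to prove.
Otherwise the event in question is the union of
\begin{align*}
E_1&=\{\exists f:\ S_f>s\sqrt{V_f},\ \ V_f\geq4a^2\},\\
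E_2&=\{\exists f:\ S_f>s\sqrt{V_f},\ \ V_f<4a^2\}.
\end{align*}

On $E_1$ we have $\lambda S_f-\lambda^2V_f/2>t$ for some $f$ and
$\lambda=s/\sqrt{V_f}\leq s/(2a)$, and hence also for some rational
$\lambda\in[0,s/(2a)]$. Divide this interval into $\lceil s/2\rceil$ intervals
of length at most $1/a$. For one of them, $[\lambda_1,\lambda_2]$, consider the
class of all $\lambda f$ with $f\in\F$ and rational
$\lambda\in[\lambda_1,\lambda_2]$. Its supremum is at most
$\lambda_2Z_+-\lambda_1Z_-$, which has mean $(\lambda_2-\lambda_1)a\leq1$.
Applying (\ref{up}) and Markov's inequality to each of these classes, we get
$$
\p(E_1)\leq\lceil s/2\rceil\,e^{1-t}.
$$

To bound $\p(E_2)$ we may assume that $E_2$ is not empty. Consider all triples
$(f,r,z)$ with $f\in\F$, rational $r\in(0,2a]$ and $z\in\mathbb{Q}^n$ such that
\begin{equation}
\sum_{i=1}^nz_i\geq sr\qquad\text{and}\qquad
\sum_{i=1}^n\e(z_i-f_i(y_i))_+^2\leq r^2,
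\label{triple}
\end{equation}
and define
$$
G(x)=\sup_{(f,r,z)}\Bigl(s-\frac1r\sum_{i=1}^n(z_i-f_i(x_i))_+\Bigr)\leq s .
$$
If $x\in E_2$ and $f$ is a corresponding element of $\F$, choose a rational $r$
with $\sqrt{V_f}<r<\min(2a,S_f/s)$. Then (\ref{triple}) holds for rational
$z_i\geq f_i(x_i)$ close enough to $f_i(x_i)$. Thus the set of triples is not
empty, and $G=s$ on $E_2$.

The function $G$ is itself a countable supremum of sums of square integrable
functions of single coordinates. By the second condition in (\ref{triple}), the
one-sided variance (\ref{Vf}) of each of these sums is at most $1$ at every
point. So (\ref{up}) gives
\begin{equation}
\e e^{\lambda(G-\e G)}\leq e^{\lambda^2/2}\qquad\text{for all }\lambda>0 .
\label{G}
\end{equation}
Equivalently,
$\lambda^{-2}\e\phi(\lambda(G-\e G))\leq\lambda^{-2}(e^{\lambda^2/2}-1)$.
Letting $\lambda\to0$ and using Fatou's lemma, we get $\Var G\leq1$, and so
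$$
\e(G-\e G)_-=\frac12\e|G-\e G|\leq\frac12 .
$$
By the first condition in (\ref{triple}), the expression under the supremum in
$G$ is at most $S_f/r$. Hence $G\leq Z/(2a)$ on $\{Z<0\}$, and $\e G_-\geq1/2$.
If $\e G$ were positive, we would have $\e(G-\e G)_->\e G_-\geq1/2$, a
contradiction. Therefore $\e G\leq0$, and (\ref{G}) with $\lambda=s$ gives
$\p(E_2)\leq e^{-t}$. It remains to note that
$1+e\lceil s/2\rceil\leq1+e+e\sqrt{t/2}\leq4+2\sqrt t$.
\qed

{\bf Example} (Weak variance). Taking $\Phi=0$ we obtain
\begin{equation}
\p\Bigl(Z>\e Z+\bigl(2t\sup_{f\in\F}V_f\bigr)^{1/2}\Bigr)
\leq(4+2\sqrt t)\,e^{-t}.
\label{weak}
\end{equation}
In contrast with (\ref{V}), the supremum is now outside the expectation, and
only positive parts appear. The constant $2$ is optimal by Proposition
\ref{P1}. The gain over (\ref{Pan}) can be more than a constant factor. In the
i.i.d.\ case, let $B_1,B_2,\ldots$ be disjoint sets such that $B_j$ has
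probability $2^{-j}$, and let $\F=\{2^{j/2}I_{B_j}:j\geq1\}$. Then $V$ is
identically infinite and (\ref{Pan}) says nothing. On the other hand,
$\e Z\leq n\sum_j2^{-j/2}<\infty$ and
$\sup_fV_f\leq\sup_f\sum_if(x_i)^2<\infty$, so (\ref{weak}) gives a finite bound.

\medskip
{\bf Example} (Variance and sample variance). In the i.i.d.\ case, let $Pf$ and
$\Var f$ be the mean and the variance of $f$, and let $P_nf$ and
$\Var_nf=P_n(f-P_nf)^2$ be their empirical versions. Put $Q_nf=P_nf-Pf$, and
suppose that $\e\sup_f(|Q_nf|-\Phi(f))\leq0$. Apply Theorem \ref{T3} to the
functions $\pm(f-Pf)/n$. With probability at least $1-(4+2\sqrt t)e^{-t}$, for
all $f\in\F$,
$$
|Q_nf|\leq\Phi(f)+
\Bigl(\frac{2t}{n}\bigl(\Var f+\Var_nf+(Q_nf)^2\bigr)\Bigr)^{1/2}.
$$
Theorem 2 of Panchenko (2003) has $4t$ in place of $2t$ in the last term. Its
penalty is defined through a quantile of the symmetrized process and may depend
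on the sample, so neither statement contains the other.

\end{document}
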